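\documentclass{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\dx{\,dx}
\def\dist{{\rm dist}}

\numberwithin{equation}{section}

\title{A short proof of the integral-representation theorem\\ for convolution-type functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.}
Alicandro, Ansini, Braides, Piatnitski and Tribuzio proved that non-local energies of convolution type with $p$-growth $\Gamma$-converge, up to subsequences, to local integral functionals on $W^{1,p}$. We give a short self-contained proof under the same hypotheses. A function with bounded energy is written as $v+\e w$, with $Dv$ and $w$ bounded in $L^p$. This form survives cut-offs and controls interactions of every range, so that one gluing estimate on cubes gives the limit energy a density. A pointwise comparison then shows that the density depends only on the position and on the gradient. No non-local extension theorem, truncation of the energies or abstract representation theorem is needed.

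\section{Introduction}
The energies studied in this note are non-homogeneous variants of
\begin{equation}\label{model}
\frac1{\e^{d+p}}\int_{\Omega\times\Omega}a\Bigl(\frac{y-x}{\e}\Bigr)|u(y)-u(x)|^p\dx\,dy,
\end{equation}
with $\Omega\subset\rr^d$, $p>1$ and $a\ge0$ an integrable kernel with finite $p$-th moment. For small $\e$ the interactions concentrate on nearby points, and \eqref{model} behaves as an integral of the $p$-th power of $Du$. Pointwise limits of this kind were computed by Bourgain, Brezis and Mironescu \cite{BBM}, and $\Gamma$-limits by Ponce \cite{Ponce}. Alicandro, Ansini, Braides, Piatnitski and Tribuzio \cite{AABPT} considered the much wider class
\begin{equation}\label{general}
\frac1{\e^d}\int_{\Omega\times\Omega}f_\e\Bigl(x,\frac{y-x}{\e},\frac{u(y)-u(x)}{\e}\Bigr)dx\,dy,
\end{equation}
where $u$ is vector valued and $f_\e$ is a Borel function, neither convex nor continuous in general. Their main result \cite[Theorem 5.1]{AABPT} says that, under growth conditions alone, every sequence of such energies has a subsequence whose $\Gamma$-limit is $\int_\Omega f_0(x,Du)\dx$ for some quasiconvex $f_0$.

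The proof in \cite{AABPT} follows the localization method, as does the one of Alicandro and Cicalese \cite{AC} for lattice energies. It starts from an extension theorem for convolution energies, a chain argument for long-range interactions and a lower bound obtained by slicing. The energies are then reduced to a finite range, and subadditivity and inner regularity are proved by two cut-off constructions. The De Giorgi--Letta criterion and the representation theorem of Buttazzo and Dal Maso \cite{BDM} give the result for coercive densities, and a perturbation argument covers the weaker coerciveness hypothesis. The theory is developed further in the monograph \cite{book}, which also admits kernels that are not integrable at the origin; here we keep to the setting of \cite{AABPT}. The same scheme has recently been adapted to thin films \cite{AT} and to free-discontinuity problems \cite{BDSTV}.

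\medskip
Of all these steps we retain only one cut-off construction. The others are replaced by two observations. The first is that a bound on the short-range energy of $u$ allows us to write, away from the boundary,
\begin{equation}\label{intro-split}
u=v+\e w,\qquad\hbox{with $Dv$ and $w$ bounded in $L^p$,}
\end{equation}
while the {\em local} quantity $|Dv|^p+|w|^p$ bounds in turn the interactions of every range. Gluing functions of the form \eqref{intro-split} into a Sobolev function produces a function of the same form on the whole of $\rr^d$, so neither long interactions nor the boundary call for a separate theory. It follows directly that the limit energy of a Sobolev function $u$ has a density $g_u$. The second observation is that lower semicontinuity forces
\begin{equation}\label{intro-comp}
g_u\le g_v+C\delta(1+|Du|^p)+C\delta^{-p}|Du-Dv|^p\qquad\hbox{for all }\delta\in(0,1).
\end{equation}
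Taking one or both functions linear, this yields both the identity $g_u=f_0(\cdot,Du)$ and the continuity of $f_0(x,\cdot)$.

The ingredients have classical origins. The splitting \eqref{intro-split} is the one used to compare the $K$-functional of $(L^p,W^{1,p})$ with the modulus of continuity \cite[Chapter 5]{BS}. Lower bounds for energies like \eqref{model} by mollification appear in \cite{Brezis,Ponce}, following a suggestion of Stein. The choice of a transition layer by averaging is De Giorgi's \cite{DG}, and is also used in \cite{AABPT}. The test functions leading to \eqref{intro-comp} are modelled on the basic construction in Alberti's Lusin-type theorem for gradients \cite{Alberti}. Finally, recovering a functional from small cubes, on which $u$ is compared with affine maps, is the principle of the global method for relaxation \cite{BFM} (see also \cite{AHM}), although we do not use its Dirichlet problems or Vitali coverings.

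\smallskip
Section \ref{setting} fixes the notation and the hypotheses, and Section \ref{splitting} proves the two estimates related to \eqref{intro-split}. The theorem is stated and proved in Section \ref{main}, where we also point out a necessary correction to the form of the lower bound for $f_0$ given in \cite{AABPT} (Remark \ref{lower-rem}).

\section{Notation and setting}\label{setting}
Throughout, $d,m\ge1$ are integers, $p>1$, and $\Omega\subset\rr^d$ is bounded, open and Lipschitz. We write $\mathcal A(\Omega)$ for the open subsets of $\Omega$ and $\mathcal A^{\rm reg}(\Omega)$ for the Lipschitz ones. Cubes are open, $B_r$ is the open ball of radius $r$ centred at $0$, and $u_E$ is the mean of $u$ on $E$. For $M\in\rr^{m\times d}$ we set $\ell_M(x)=Mx$. The letter $C$ stands for positive constants depending only on $d,m,p$ and on the numbers $r_0,C_1$ below.

\subsection{The energies and their $\Gamma$-limits}
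For $\e>0$, $\xi\in\rr^d$ and $A\in\mathcal A(\Omega)$ let
$$
D^\e_\xi u(x):=\frac{u(x+\e\xi)-u(x)}{\e},\qquad A_\e(\xi):=\{x\in A: x+\e\xi\in A\}.
$$
Given Borel functions $f_\e:\Omega\times\rr^d\times\rr^m\to[0,+\infty)$ and $r_0>0$, we define for $u\in L^p(\Omega;\rr^m)$
$$
F_\e(u,A):=\int_{\rr^d}\int_{A_\e(\xi)}f_\e(x,\xi,D^\e_\xi u(x))\dx\,d\xi,\qquad
G_\e(u,A):=\int_{B_{r_0}}\int_{A_\e(\xi)}|D^\e_\xi u(x)|^p\dx\,d\xi.
$$
Along a sequence $\e_j\to0$, the lower and upper $\Gamma$-limits are
\begin{equation}\label{gamma}
F'(u,A):=\inf\liminf_{j\to\infty}F_{\e_j}(u_j,A),\qquad F''(u,A):=\inf\limsup_{j\to\infty}F_{\e_j}(u_j,A),
\end{equation}
where the infima are over all $u_j\to u$ in $L^p(\Omega;\rr^m)$. Two properties follow at once from the definitions and from $f_\e\ge0$:
\begin{itemize}
\item[(P1)] if $u-v$ is constant on $A$, then $F'(u,A)=F'(v,A)$ and $F''(u,A)=F''(v,A)$;
\item[(P2)] if $A_1,\dots,A_n$ are disjoint open subsets of $A$, then $\sum_iF'(u,A_i)\le F'(u,A)$.
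\end{itemize}
From the general theory we use only that $F'(\cdot,A)$ is lower semicontinuous in $L^p$, and that any sequence of functionals on a separable metric space has a $\Gamma$-converging subsequence \cite[Proposition 6.8 and Theorem 8.5]{DM}. Of a bounded Lipschitz open set $A$ we use only that $|\partial A|=0$ and that functions in $W^{1,p}(A;\rr^m)$ extend to $W^{1,p}(\rr^d;\rr^m)$.

\subsection{Hypotheses}
We make the three assumptions of \cite[Theorem 5.1]{AABPT}, and keep their labels.
\begin{itemize}
\item[(H0$'$)] For every $A\in\mathcal A(\Omega)$ there is $K_A>0$ such that, along any $\e_j\to0$, the infima in \eqref{gamma} do not change if we admit only sequences satisfying, for each open $A'\Subset A$,
$$
G_{\e_j}(u_j,A')\le K_A\bigl(F_{\e_j}(u_j,A)+|A|\bigr)\qquad\hbox{for $j$ large.}
$$
We call such sequences {\em controlled on $A$}.
\item[(H1)] There are measurable $\psi_\e:\rr^d\to[0,+\infty)$ with $f_\e(x,\xi,z)\le\psi_\e(\xi)(1+|z|^p)$ and
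$$
C_1:=\limsup_{\e\to0}\int_{\rr^d}\psi_\e(\xi)(1+|\xi|^p)\,d\xi<+\infty.
$$
\item[(H2)] $\displaystyle\lim_{r\to+\infty}\limsup_{\e\to0}\int_{\rr^d\setminus B_r}\psi_\e(\xi)|\xi|^p\,d\xi=0$.
\end{itemize}
In \cite{AABPT} condition (H0$'$) is phrased for families and applied along subsequences; we have made this explicit. It holds with $K_A$ independent of $A$ under the pointwise condition (H0) of that paper, namely $f_\e(x,\xi,z)\ge c_0(|z|^p-\rho_\e(\xi))$ for $|\xi|\le r_0$, with $c_0>0$ and $\rho_\e$ bounded in $L^1(B_{r_0})$ as $\e\to0$. Condition (H2) enters only through its consequence
\begin{equation}\label{tail}
\lim_{\e\to0}\int_{\{\e|\xi|\ge\sigma\}}\psi_\e(\xi)(1+|\xi|^p)\,d\xi=0\qquad\hbox{for every }\sigma>0.
\end{equation}

\section{Splitting functions with bounded energy}\label{splitting}
From now on a sequence $\e_j\to0$ is fixed. We first pass from the energy to the splitting.

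\begin{lemma}\label{split}
Let $u_j\to u$ in $L^p(\rr^d;\rr^m)$. Then $u_j=v_j+\e_jw_j$, where $v_j\in W^{1,p}(\rr^d;\rr^m)$, $v_j\to u$ in $L^p(\rr^d;\rr^m)$, and, whenever $\{u_j\}$ is controlled on $A$ and $E\Subset A$ is open,
\begin{equation}\label{split-est}
\int_E(|Dv_j|^p+|w_j|^p)\dx\le CK_A\bigl(F_{\e_j}(u_j,A)+|A|\bigr)\qquad\hbox{for $j$ large.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(B_{r_0})$ with $\int\phi=1$. The mollifications $v_j(x):=\int\phi(\xi)u_j(x+\e_j\xi)\,d\xi$ belong to $W^{1,p}$ and converge to $u$ in $L^p$. Set $w_j:=(u_j-v_j)/\e_j$. Since $\int\nabla\phi=0$,
$$
w_j(x)=-\int_{B_{r_0}}\phi(\xi)D^{\e_j}_\xi u_j(x)\,d\xi,\qquad
Dv_j(x)=-\int_{B_{r_0}}D^{\e_j}_\xi u_j(x)\otimes\nabla\phi(\xi)\,d\xi.
$$
Take an open $A'$ with $E\Subset A'\Subset A$. For $j$ large $E\subset A'_{\e_j}(\xi)$ for all $\xi\in B_{r_0}$, and H\"older's inequality bounds the left-hand side of \eqref{split-est} by $CG_{\e_j}(u_j,A')$.
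\end{proof}

\begin{corollary}\label{coercive}
Assume {\rm(H0$'$)}. If $A\in\mathcal A(\Omega)$ and $F'(u,A)<+\infty$, then $u\in W^{1,p}(A;\rr^m)$ and
$$
\int_A|Du|^p\dx\le CK_A\bigl(F'(u,A)+|A|\bigr).
$$
\end{corollary}

\begin{proof}
Let $u_j\to u$ be controlled on $A$, with $L:=\liminf_jF_{\e_j}(u_j,A)$ finite, and extend all functions by zero outside $\Omega$. For each open $E\Subset A$, by \eqref{split-est} and since $p>1$, a subsequence of $\{v_j\}$ converges to $u$ weakly in $W^{1,p}(E;\rr^m)$, and $\int_E|Du|^p\dx\le CK_A(L+|A|)$. Let $E$ invade $A$ and take the infimum of $L$.
\end{proof}

Conversely, a splitting bounds the interactions of any length.

\begin{lemma}\label{upper}
Assume {\rm(H1)}. Let $v\in W^{1,p}(\rr^d;\rr^m)$, $w\in L^p(\rr^d;\rr^m)$, $\e>0$ and $\xi\in\rr^d$. If $E\subset\Omega$ and $S\subset\rr^d$ are measurable and $E+t\xi\subset S$ for all $t\in[0,\e]$, then
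$$
\int_Ef_\e\bigl(x,\xi,D^\e_\xi(v+\e w)(x)\bigr)dx\le C\psi_\e(\xi)(1+|\xi|^p)\Bigl(|E|+\int_S(|Dv|^p+|w|^p)\dx\Bigr).
$$
\end{lemma}

\begin{proof}
For almost every $x$ we have
$$
D^\e_\xi(v+\e w)(x)=\frac1\e\int_0^\e Dv(x+t\xi)\xi\,dt+w(x+\e\xi)-w(x).
$$
Insert this in (H1), and use Jensen's inequality and Fubini's theorem.
\end{proof}

\section{Compactness and integral representation}\label{main}
Hypotheses (H0$'$), (H1) and (H2) are in force in the whole section.

\begin{theorem}[{\cite[Theorem 5.1]{AABPT}}]\label{thm}
Every sequence $\e_j\to0$ has a subsequence, not relabelled, for which there is a Carath\'eodory function $f_0:\Omega\times\rr^{m\times d}\to[0,+\infty)$, quasiconvex in the second variable, such that
\begin{equation}\label{limit}
\Gamma(L^p)\hbox{-}\lim_{j\to\infty}F_{\e_j}(u,A)=
\begin{cases}\displaystyle\int_Af_0(x,Du)\dx&\hbox{if }u\in W^{1,p}(A;\rr^m),\\
+\infty&\hbox{otherwise}\end{cases}
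\end{equation}
for all $A\in\mathcal A^{\rm reg}(\Omega)$. There are $C_0>0$ and $a_0\in L^1(\Omega)$ such that
\begin{equation}\label{growth}
C_0|M|^p-a_0(x)\le f_0(x,M)\le C_1(1+|M|^p)
\end{equation}
for almost every $x$ and every $M$. If $K_A$ is independent of $A$, and in particular under {\rm(H0)}, one can take $a_0\equiv1$.
\end{theorem}

\begin{remark}[the form of the lower bound]\label{lower-rem}
In \cite{AABPT} the left-hand side of \eqref{growth} reads $C_0(|M|^p-1)$, which cannot be taken literally with $C_0>0$. Indeed, let $b\ge0$ be an integrable Borel function on $\Omega$, and let $f_\e(x,\xi,z)=(|z|^p-b(x))^+$ for $|\xi|\le1$ and $f_\e=0$ otherwise. The hypotheses hold with $r_0=1$ and $K_A=1+|B_1|b_A$, and (H0) holds if $b$ is constant. Testing with $\ell_M$ shows that $f_0(x,M)=0$ when $|M|^p\le b(x)$. Thus $b\equiv2$ shows that the two constants must be decoupled, and an unbounded $b$ shows that $a_0$ need not be bounded when $K_A$ depends on $A$.
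\end{remark}

The theorem is proved in Subsection \ref{proof}, after the construction and the comparison of the limit densities.

\subsection{Gluing on cubes}
The next proposition is the only form of the fundamental estimate that we need.

\begin{proposition}\label{glue}
Let $A\in\mathcal A(\Omega)$ with $|\partial A|=0$, and let $U$ be the union of $n\ge0$ disjoint cubes $Q_1,\dots,Q_n\subset A$. Then for every $u\in W^{1,p}(\Omega;\rr^m)$
$$
F''(u,A)\le\sum_{i=1}^nF''(u,Q_i)+C\int_{A\setminus U}(1+|Du|^p)\dx.
$$
\end{proposition}

\begin{proof}
Assume that the right-hand side is finite, extend $u$ to $W^{1,p}(\rr^d;\rr^m)$ and fix $s>0$. Applying (H0$'$) in each cube, we find $u_j\to u$ in $L^p(\rr^d;\rr^m)$, equal to $u$ outside $U$ and controlled on each $Q_i$, with
\begin{equation}\label{recovery}
\limsup_{j\to\infty}F_{\e_j}(u_j,Q_i)\le F''(u,Q_i)+s,\qquad i=1,\dots,n.
\end{equation}
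Write $u_j=v_j+\e_jw_j$ as in Lemma \ref{split}, and set
$$
h_j:=|Dv_j|^p+|w_j|^p,\qquad\theta(x):=\dist(x,\rr^d\setminus U).
$$
Since $Q_i\cap\{\theta>s\}\Subset Q_i$, by \eqref{split-est} there is an integer $N\ge1$ such that $\int_{\{\theta>s\}}h_j\dx\le Ns$ for all large $j$. Divide $[s,2s]$ into $N$ intervals of length $3\sigma$, where $\sigma:=s/(3N)$. One of them, say $[t_j,t_j+3\sigma]$, satisfies
\begin{equation}\label{layer}
\int_{\{t_j<\theta<t_j+3\sigma\}}h_j\dx\le s.
\end{equation}
With $\varphi_j:=\min\{1,(\theta-t_j)^+/\sigma\}$ we define $\tilde u_j:=u+\varphi_j(u_j-u)$. Then $\tilde u_j\to u$ in $L^p$, and $\tilde u_j=\tilde v_j+\e_j\tilde w_j$ with $\tilde v_j:=u+\varphi_j(v_j-u)$ and $\tilde w_j:=\varphi_jw_j$. By the product rule,
\begin{equation}\label{product}
|D\tilde v_j|^p+|\tilde w_j|^p\le C\bigl(|Du|^p+\chi_{\{\theta>t_j\}}h_j+\sigma^{-p}|v_j-u|^p\bigr).
\end{equation}
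The right-hand side is bounded in $L^1(\rr^d)$, and its last term tends to $0$ in $L^1(\rr^d)$. We divide the pairs $(x,\xi)$ contributing to $F_{\e_j}(\tilde u_j,A)$ into three classes.

(a) $\e_j|\xi|\ge\sigma$. By Lemma \ref{upper} with $S=\rr^d$ and by \eqref{tail}, the contribution of these pairs tends to $0$.

(b) $\e_j|\xi|<\sigma$ and $\theta(x)>t_j+2\sigma$. The ball $x+B_\sigma$ lies in a single cube $Q_i$, and $\tilde u_j=u_j$ on it. Hence these pairs contribute at most $\sum_iF_{\e_j}(u_j,Q_i)$.

(c) $\e_j|\xi|<\sigma$ and $\theta(x)\le t_j+2\sigma$. The segment from $x$ to $x+\e_j\xi$ lies in
$$
S_j:=(A+B_s)\cap\{\theta<t_j+3\sigma\}\ \subset\ \Sigma_s:=(A+B_s)\cap\{\theta<2s\}.
$$
By Lemma \ref{upper} with $S=S_j$, \eqref{product} and \eqref{layer}, these pairs contribute at most $C\int_{\Sigma_s}(1+|Du|^p)\dx+Cs+o(1)$ as $j\to\infty$.

Adding the three bounds and using \eqref{recovery}, we get
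$$
F''(u,A)\le\sum_{i=1}^nF''(u,Q_i)+C\int_{\Sigma_s}(1+|Du|^p)\dx+(n+C)s.
$$
As $s\to0$ the bounded sets $\Sigma_s$ decrease to $\overline A\setminus U$, which differs from $A\setminus U$ by a null set.
\end{proof}

The dyadic cubes contained in $\Omega$ are countably many. By the compactness of $\Gamma$-convergence and a diagonal argument we pass, once and for all, to a subsequence of $\{\e_j\}$ such that
\begin{equation}\label{dyadic}
F'(\cdot,Q)=F''(\cdot,Q)\qquad\hbox{for every dyadic cube }Q\subset\Omega.
\end{equation}

\begin{proposition}\label{density}
For every $u\in W^{1,p}(\Omega;\rr^m)$ there is $g_u\in L^1(\Omega)$, with $0\le g_u\le C(1+|Du|^p)$, such that
$$
F'(u,A)=F''(u,A)=\int_Ag_u\dx\qquad\hbox{for all $A\in\mathcal A(\Omega)$ with $|\partial A|=0$.}
$$
\end{proposition}

\begin{proof}
Let $g^n$ be equal to $F'(u,Q)/|Q|$ on each dyadic cube $Q\subset\Omega$ of side $2^{-n}$, and to $0$ elsewhere. By Proposition \ref{glue} with $A=Q$ and $U=\emptyset$, the functions $g^n$ are dominated by the dyadic averages of $C(1+|Du|^p)\chi_\Omega$, which converge in $L^1$. They are therefore equi-integrable, and by the Dunford--Pettis theorem a subsequence converges weakly in $L^1(\Omega)$ to some $g_u$ satisfying the stated bounds.

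Given $A$, let $U_n$ be the union of the dyadic cubes of side $2^{-n}$ contained in $A$. By (P2), Proposition \ref{glue} and \eqref{dyadic},
$$
\int_{U_n}g^n\dx\le F'(u,A)\le F''(u,A)\le\int_{U_n}g^n\dx+C\int_{A\setminus U_n}(1+|Du|^p)\dx.
$$
Since $|A\setminus U_n|\to0$, the first and the last member tend to $\int_Ag_u\dx$ along that subsequence.
\end{proof}

\subsection{Comparison of densities}
To compare $g_u$ with $g_v$, we approximate $u$ by functions whose gradient is $Dv$ on most of the domain.

\begin{lemma}\label{compare}
For all $u,v\in W^{1,p}(\Omega;\rr^m)$ and $\delta\in(0,1)$ we have, almost everywhere in $\Omega$,
\begin{equation}\label{comp}
|g_u-g_v|\le C\delta(1+|Du|^p+|Dv|^p)+C\delta^{-p}|Du-Dv|^p.
\end{equation}
\end{lemma}

\begin{proof}
Divide a cube $Q\subset\Omega$ into $n^d$ equal cubes $P$, of side $l_n$. Let $P'$ be the cube concentric with $P$ of side $(1-\delta)l_n$, and choose $\varphi_P\in C_c^\infty(P;[0,1])$ equal to $1$ on $P'$, with $|\nabla\varphi_P|\le C/(\delta l_n)$. Set
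$$
u_n:=u+\sum_P\varphi_P\bigl(v-u-(v-u)_P\bigr).
$$
Poincar\'e's inequality on each $P$ gives
$$
\|u_n-u\|_{L^p(\Omega)}\le Cl_n\|Du-Dv\|_{L^p(Q)},\qquad\|Du_n-Du\|_{L^p(Q)}\le C\delta^{-1}\|Du-Dv\|_{L^p(Q)}.
$$
On each $P'$ the function $u_n-v$ is constant, so $\int_{P'}g_{u_n}\dx=\int_{P'}g_v\dx$ by (P1). On $R_n:=Q\setminus\bigcup_PP'$ we use $g_{u_n}\le C(1+|Du_n|^p)$. Thus
$$
F'(u_n,Q)=\int_Qg_{u_n}\dx\le\int_Qg_v\dx+C\int_{R_n}(1+|Du|^p)\dx+C\delta^{-p}\int_Q|Du-Dv|^p\dx.
$$
As $n\to\infty$, $u_n\to u$ in $L^p$, and $\chi_{R_n}$ converges weakly$^*$ in $L^\infty(Q)$ to $1-(1-\delta)^d\le d\delta$. By the lower semicontinuity of $F'(\cdot,Q)$,
$$
\int_Qg_u\dx\le\int_Q\bigl(g_v+C\delta(1+|Du|^p)+C\delta^{-p}|Du-Dv|^p\bigr)dx.
$$
Since $Q$ is arbitrary, \eqref{intro-comp} holds almost everywhere. Exchanging $u$ and $v$ we obtain \eqref{comp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{proof}
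\begin{proof}[Proof of Theorem {\rm\ref{thm}}]
{\em Step $1$: the integrand.}
For $M\in\QQ^{m\times d}$ let $f_0(\cdot,M)$ be a Borel representative of $g_{\ell_M}$. Testing with the constant sequence $\ell_M$ and using (H1), we get $F'(\ell_M,Q)\le C_1(1+|M|^p)|Q|$ for all cubes $Q\subset\Omega$. By this and Lemma \ref{compare} there is a Borel null set $Z$ such that, for $x\notin Z$ and all rational $M$, $M'$ and $\delta\in(0,1)$,
\begin{gather*}
0\le f_0(x,M)\le C_1(1+|M|^p),\\
|f_0(x,M)-f_0(x,M')|\le C\delta(1+|M|^p+|M'|^p)+C\delta^{-p}|M-M'|^p.
\end{gather*}
Hence $f_0(x,\cdot)$ is uniformly continuous on bounded subsets of $\QQ^{m\times d}$, uniformly in $x\notin Z$. We extend it to $\rr^{m\times d}$ by continuity, and set $f_0(x,\cdot)=0$ for $x\in Z$. This is a Carath\'eodory function satisfying the upper bound in \eqref{growth}.

\smallskip
{\em Step $2$: the representation.}
Let $u\in W^{1,p}(\Omega;\rr^m)$. At almost every $x$, inequality \eqref{comp} holds with $v=\ell_M$ for all rational $M$ and $\delta$. Letting $M\to Du(x)$ and then $\delta\to0$, we find $g_u(x)=f_0(x,Du(x))$. Thus
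\begin{equation}\label{repr}
F'(u,A)=F''(u,A)=\int_Af_0(x,Du)\dx\qquad\hbox{if $A\in\mathcal A(\Omega)$ and $|\partial A|=0$.}
\end{equation}
If $A$ is Lipschitz, every function in $W^{1,p}(A;\rr^m)$ is the restriction of such a $u$. So \eqref{limit} follows from \eqref{repr}, (P1) and Corollary \ref{coercive}.

\smallskip
{\em Step $3$: quasiconvexity.}
This is Morrey's classical argument \cite{Morrey}. Let $Y=(0,1)^d$ and extend $\zeta\in C_c^\infty(Y;\rr^m)$ periodically. The functions $Mx+\zeta(nx)/n$ tend to $\ell_M$, so for every cube $Q\subset\Omega$ lower semicontinuity gives
$$
\int_Qf_0(x,M)\dx\le\lim_{n\to\infty}\int_Qf_0(x,M+D\zeta(nx))\dx=\int_Q\int_Yf_0(x,M+D\zeta(y))\,dy\dx.
$$
The equality follows from the Riemann--Lebesgue lemma, since by Step 1 the last integrand is a uniform limit of finite sums $\sum_i\alpha_i(x)\beta_i(y)$ with $\alpha_i,\beta_i$ bounded and $\beta_i$ periodic. Therefore $f_0(x,M)\le\int_Yf_0(x,M+D\zeta(y))\,dy$ for almost every $x$. Using a countable set of pairs $(M,\zeta)$, dense for the $C^1$ norm, and the continuity of $f_0(x,\cdot)$, we may take the exceptional set independent of $(M,\zeta)$ and add it to $Z$.

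\smallskip
{\em Step $4$: the lower bound.}
If $K_A=K$ for all $A$, Corollary \ref{coercive} applied to $\ell_M$ on arbitrary cubes gives $|M|^p\le CK(f_0(x,M)+1)$ for almost every $x$ and all $M$. In this case the proof is complete.

If $K_A$ depends on $A$, we have to show that one of the functions
$$
a_k(x):=\sup_{M\in\QQ^{m\times d}}\Bigl(\frac{|M|^p}k-f_0(x,M)\Bigr)^+,\qquad k\ge1,
$$
is integrable. Suppose not. Since $a_k$ is non-increasing in $k$ and $\overline\Omega$ is compact, there is $x_0\in\overline\Omega$ near which no $a_k$ is integrable. We can then choose radii $r_k\downarrow0$, $k\ge1$, such that $\int_{\Omega_k}a_k\dx>1$, where $\Omega_k:=\{x\in\Omega:r_{k+1}<|x-x_0|<r_k\}$. By monotone convergence this remains true with the supremum restricted to finitely many matrices. Partition the set where this maximum is positive according to a maximizing matrix, and approximate the pieces in measure by unions of cubes. We obtain a finite union $U_k\Subset\Omega_k$ of cubes with disjoint closures and $u_k\in C_c^\infty(\Omega_k;\rr^m)$, linear on each of them, such that
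$$
\int_{U_k}|Du_k|^p\dx>k(I_k+1),\qquad\hbox{where } I_k:=\int_{U_k}f_0(x,Du_k)\dx.
$$
The open set $A:=\bigcup_kU_k$ has $|\partial A|=0$, and $Du_k=0$ on $A\setminus U_k$. Corollary \ref{coercive} and \eqref{repr} now give $k(I_k+1)\le CK_A\bigl(I_k+(C_1+1)|\Omega|\bigr)$, which is false for large $k$.
\end{proof}

\begin{remark}[a weaker decay condition]
The proof shows that Theorem \ref{thm} holds with (H2) replaced by \eqref{tail}, which corresponds to the concentration condition on the kernels in \cite{BBM,Ponce} (the two conditions are compared in \cite[Section 2]{BDSTV}). For instance, the kernels $\psi_\e(\xi)=\chi_{B_1}(\xi)+\e^{p/2}\chi_{B_1}(\xi-\e^{-1/2}e_1)$ satisfy the bound in (H1) and \eqref{tail}, but not (H2).
\end{remark}

\end{document}
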